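\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\title{Waste bounds for dissections of a tetrahedron into a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Dehn's solution of Hilbert's third problem, a regular tetrahedron cannot be
cut into pieces that reassemble to a cube. The theorem does not say how much
material has to be thrown away when the number of pieces is limited.

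We show that for any two polyhedra of equal volume, $O(\log^3(1/\eps))$
tetrahedral pieces suffice to bring the waste below $\eps$. The construction
solves the functional equations of Sydler and Jessen approximately, by repeated
doubling. Conversely, $\Omega(\log(1/\eps))$ pieces are necessary if the polyhedra
have algebraic vertices and different Dehn invariants. To prove this, we imitate the
Dehn invariant by a Lipschitz continuous Hadwiger invariant and apply
Baker's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The third problem on Hilbert's list of 1900 is usually posed as follows:
\begin{quote}
\emph{Given two polyhedra of equal volume, can one of them be cut into finitely
many tetrahedra that can be reassembled to form the other?}
\end{quote}
Dehn \cite{Dehn} showed that this is impossible for a regular tetrahedron and a
cube. Sydler \cite{Sydler} proved in 1965 that Dehn's invariant is the only
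obstruction, and Jessen \cite{Jessen} simplified his proof. See
\cite{Boltianskii} for an account of both theorems.

Dehn's theorem has much in common with Monsky's theorem \cite{Monsky}, which
forbids dissections of a square into an odd number of triangles of equal area.
Both proofs use a wildly discontinuous function on the reals: an additive function
in one case, a $2$-adic valuation in the other. Hence neither of them tells us
what happens when a small error is tolerated. For Monsky's theorem this question
was studied by Schulze \cite{Schulze} and by Labb\'e, Rote and Ziegler \cite{LRZ}.
The latter placed the smallest possible area difference among $n$ triangles
between $2^{-2^{O(n)}}$ and $2^{-\Omega(\log^2n)}$. Here we take up their question
for Dehn's theorem.

Let $P$ and $Q$ be polyhedra of equal volume. We cut $n$ tetrahedra out of $P$ and
pack them into~$Q$. The volume that remains unused is the \emph{waste}, and we
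study the function
\[
 \delta(n):=\inf\{\,\text{waste of a packing with at most $n$ tetrahedra}\,\}.
\]
Our main results are the bounds
\begin{equation}\tag{$*$}\label{eq:main}
 \frac1{2^{O(n)}}\le\delta(n)\le\frac1{2^{\Omega(n^{1/3})}} .
\end{equation}
The upper bound holds for \emph{all} $P$ and $Q$ (Theorem~\ref{thm:upper}). The
lower bound holds whenever $P$ and $Q$ have algebraic vertices and different Dehn
invariants (Theorem~\ref{thm:lower}). In particular, for the regular tetrahedron
and the cube, the number $n(\eps)$ of pieces needed for waste $\eps$ satisfies
\[
 \Omega\bigl(\log\tfrac1\eps\bigr)\le n(\eps)\le O\bigl(\log^3\tfrac1\eps\bigr).
\]
Thus the number of pieces is polynomially related to the number of digits of
accuracy. We do not determine the exact power of the logarithm.

We are not aware of earlier work on $\delta(n)$. A grid of small cubes gives
$\delta(n)=O(n^{-1/3})$, and the classical subdivision of a tetrahedron into
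prisms and smaller tetrahedra also leads to polynomial decay. In the other
direction, Dehn's theorem and compactness give $\delta(n)>0$. The approach of
\cite{LRZ} makes such a statement effective by a gap theorem from real algebraic
geometry, but gap theorems are doubly exponential in the number of variables. The
closest quantitative result of Dehn type that we know is Kenyon's logarithmic
bound for tilings of rectangles by squares \cite{Kenyon}.

For the lower bound we use Hadwiger's translation invariants \cite{Hadwiger}.
These can be chosen continuous, and then they are small on the waste. We show that
one of them, with a singly exponential Lipschitz constant, is also unchanged by the
finitely many rotations that occur in a given packing. Replacing Dehn's additive
function by a finite construction with integers is an idea that goes back to
Kagan \cite{Kagan}.

For the upper bound we start from the three geometric identities on which Jessen's
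proof rests. The resulting functional equations have exact solutions only of a
wild kind. We construct \emph{bounded approximate} solutions with few terms, by the
doubling method of Hyers \cite{Hyers}. One of the equations is a form of the
fundamental equation of information, whose bounded solutions were studied by
Diderrich \cite{Diderrich}. Neither Dehn's nor Sydler's theorem is used in the
proofs of~\eqref{eq:main}.

Section~\ref{sec:background} fixes the terminology. Section~\ref{sec:hadwiger}
develops the continuous invariants, and Section~\ref{sec:lower} derives the lower
bound from them. The upper bound is proved in Section~\ref{sec:upper}. In
Section~\ref{sec:translations} we show that the decay is only polynomial when
rotations are forbidden.

\section{Background}\label{sec:background}

\subsection{Dissections and packings}

A \emph{polyhedron} is a finite union of tetrahedra in $\R^3$. It is
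\emph{algebraic} if these can be chosen with algebraic vertex coordinates. A
\emph{prism} is the Minkowski sum of a triangle and a segment not parallel to it.
We write $X\sqcup Y$ for a union of disjoint copies of $X$ and $Y$.
Constants in the $O$-notation may depend on $P$ and $Q$, but on nothing else unless
we say so.

\begin{definition}[Common packing, waste]
Let $\vol P=\vol Q=V$. A \emph{common packing} of $P$ and $Q$ consists of tetrahedra
$S_1,\dots,S_n\subset P$ with disjoint interiors and congruent copies
$S_1',\dots,S_n'\subset Q$ with disjoint interiors. Its \emph{waste} is
$V-\sum_i\vol S_i$. If there is a common packing of waste $0$, then $P$ and $Q$
are \emph{scissors congruent}.
\end{definition}

We allow reflections. Forbidding them costs at most a factor $12$ in $n$: the cones
with apex at the incenter over the triangles formed by an edge and a point of
tangency of the insphere cut a tetrahedron into six pairs of mirror images.

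We use the classical fact that any two disjoint unions of prisms with equal volume
are scissors congruent \cite{Boltianskii}, and the following equally classical
subdivision.

\begin{lemma}\label{lem:dilate}
For a tetrahedron $S$ and $\lambda,\mu>0$, the tetrahedron $(\lambda+\mu)S$ can be
dissected into translates of $\lambda S$ and $\mu S$ and two prisms.
\end{lemma}

\begin{proof}
In suitable affine coordinates, $(\lambda+\mu)S=\{\lambda+\mu\ge x_1\ge x_2\ge
x_3\ge0\}$. Split it according to the number of coordinates that exceed $\mu$.
\end{proof}

\subsection{The Dehn invariant}

For a tetrahedron $S$ with edges $e$ and dihedral angles $\theta_e$, let
\[
 D(S):=\sum_e|e|\otimes\theta_e\ \in\ \R\otimes_\Q(\R/\pi\Q).
\]
For a polyhedron, $D$ is the sum over any dissection into tetrahedra. A cube has
$D=0$, while the regular tetrahedron with unit edges has
$D=6\otimes\arccos\frac13\ne0$.

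\subsection{Error measures}

Instead of tetrahedra one could allow arbitrary convex pieces. Let
$\delta_{\rm conv}(n)$ be the corresponding infimum of the waste. This changes the
number of pieces only polynomially.

\begin{proposition}
If $P$ and $Q$ are convex, then $\delta(Cn^2)\le\delta_{\rm conv}(n)\le\delta(n)$
for a constant $C$.
\end{proposition}

\begin{proof}
Separate every two convex pieces by a plane in $P$ and by a plane in $Q$. Enlarge
each piece to the polytope cut out by its $2(n-1)$ separating planes and the facet
planes of $P$ and $Q$. This is still a common packing, and each polytope can be cut
into $O(n)$ tetrahedra.
\end{proof}

\section{Hadwiger invariants of packings}\label{sec:hadwiger}

\begin{definition}[Flags, weights]
A \emph{flag} is a pair $(\nu,u)$ of orthogonal unit vectors. An
\emph{$L$-weight} is an $L$-Lipschitz function $\Psi$ on the set of flags, with
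$|\Psi|\le L$ and
\[
 \Psi(-\nu,u)=\Psi(\nu,u)=-\Psi(\nu,-u).
\]
\end{definition}

Let $F$ be a facet of a convex polytope $S$, with outer unit normal $\nu_F$.
Traverse its boundary counterclockwise as seen from outside, and let $u_{F,e}$ be
the direction of its edge $e$. The \emph{Hadwiger invariant} of $S$ is
\[
 H_\Psi(S):=\sum_F\sum_{e\subset F}|e|\,\Psi(\nu_F,u_{F,e}).
\]
If $S$ is cut by a plane, the two new facets cancel, and so do the two new edges in
each old facet that is cut. Any dissection into convex polytopes can be refined by
such cuts. Hence $H_\Psi$ extends to all polyhedra and is additive under
dissections. In contrast to $D$, it is small on small tetrahedra of any shape.

\begin{lemma}\label{lem:thin}
If $\Psi$ is an $L$-weight and $S$ is a tetrahedron of diameter at most $1$, then
$|H_\Psi(S)|=O\bigl(L\,(\vol S)^{1/6}\bigr)$.
\end{lemma}

\begin{proof}
Extend $\Psi$ to all vectors $v\perp\nu$ by $\Psi(\nu,v):=|v|\Psi(\nu,v/|v|)$ and
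$\Psi(\nu,0):=0$. The extension is linear on every line through the origin, and
\begin{equation}\label{eq:lip}
 |\Psi(\nu,v)-\Psi(\nu',v')|\le 3L|v-v'|+L|v|\,|\nu-\nu'|.
\end{equation}
Let $w\le1$ be the smallest altitude of $S$, and let $\nu_0$ be its direction. Since $w$ is
at most four times the inradius, $w=O((\vol S)^{1/3})$. Write $\bar v$ for the
projection of $v$ to $\nu_0^\perp$. Every edge vector $v$ has $|v-\bar v|\le w$.

For a facet $F$ with oriented edge vectors $v_1,v_2,v_3$, put
\[
 h_F:=\sum_i\Psi(\nu_F,v_i),\qquad \bar h_F:=\sum_i\Psi(\nu_0,\bar v_i).
\]
Then $\sum_Fh_F=H_\Psi(S)$. Moreover $\sum_F\bar h_F=0$, because every edge occurs
twice with opposite orientations. So it suffices to show that
$|h_F-\bar h_F|=O(L\sqrt w)$.

Suppose that $F$ has an altitude of length at most $\sqrt w$. Moving the
corresponding vertex to its foot makes $F$ and its projection collinear, and then
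both sums vanish. By \eqref{eq:lip}, $h_F$ and $\bar h_F$ are $O(L\sqrt w)$.

Otherwise $F$ has width more than $\sqrt w$ in every direction of its plane. The
function $\langle\,\cdot\,,\nu_0\rangle$ varies by at most $w$ on $F$, so the
component of $\nu_0$ parallel to $F$ has length at most $\sqrt w$. Thus $\nu_F$ is
within $2\sqrt w$ of $\nu_0$ or $-\nu_0$, and \eqref{eq:lip} applies again.
\end{proof}

\begin{proposition}\label{prop:robust}
Let $S_1,\dots,S_n\subset P$ be tetrahedra with disjoint interiors that leave volume
$\eps$ uncovered. For every $L$-weight $\Psi$,
\[
 \Bigl|H_\Psi(P)-\sum_iH_\Psi(S_i)\Bigr|=O\bigl(Ln^4\eps^{1/6}\bigr).
\]
\end{proposition}

\begin{proof}
We may scale $P$ to diameter at most $1$. The $4n+O(1)$ facet planes cut the
uncovered part into $O(n^3)$ convex polytopes with $O(n)$ facets each, and hence into
$O(n^4)$ tetrahedra. Each has volume at most $\eps$. Apply additivity and
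Lemma~\ref{lem:thin}.
\end{proof}

\section{Lower bound for the waste}\label{sec:lower}

\subsection{Imitating the Dehn invariant}

Let $\sigma(x):=\frac12\arcsin(\sin2x)$. This function is odd, $\pi$-periodic and
$1$-Lipschitz, and $\sigma(x)=x$ for $|x|\le\pi/4$.

\begin{lemma}\label{lem:imitate}
Given $m$ tetrahedra, there are an integer $q$ with $1\le q\le8^{12m}$ and an
$O(qm)$-weight $\Psi$ such that each of these tetrahedra $S$ satisfies
\[
 H_\Psi(S)=\sum_e|e|\,\sigma(q\theta_e),\qquad\text{and}\qquad
 \sigma(q\theta_e)\in q\theta_e+\pi\Z\ \text{ for all its edges }e.
\]
\end{lemma}

\begin{proof}
By comparing areas on the unit sphere, we find a unit vector $z$ and
$\eta=\Omega(1/m)$ such that $|z\times u|\ge\eta$ for all $6m$ edge directions $u$.

For a flag $(\nu,u)$ with $u\ne\pm z$, let $\phi(\nu,u)\in\R/\pi\Z$ be the angle of
the rotation about $u$, by the right-hand rule, that takes the line
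$\R(z\times u)$ to the line $\R\nu$. Then
$\phi(-\nu,u)=\phi(\nu,u)=-\phi(\nu,-u)$, and $\phi$ is locally Lipschitz with
constant $O(1/|z\times u|)$.

Let $F,F'$ be the two facets at an edge $e$. Then $u_{F',e}=-u_{F,e}$, and the
rotation about $u_{F,e}$ by $\pi-\theta_e$ takes $\nu_F$ to $\nu_{F'}$. Therefore
\begin{equation}\label{eq:two-flags}
 \phi(\nu_F,u_{F,e})+\phi(\nu_{F'},u_{F',e})\equiv\theta_e\pmod\pi .
\end{equation}
By Dirichlet's theorem on simultaneous approximation, there is a positive integer
$q\le8^{12m}$ such that $q\phi$ is within $\pi/8$ of $\pi\Z$ for all $12m$ flags of
our tetrahedra. Set
\[
 \Psi(\nu,u):=\chi(|z\times u|)\,\sigma\bigl(q\,\phi(\nu,u)\bigr),
\]
where $\chi$ is $0$ on $[0,\eta/2]$, is $1$ on $[\eta,1]$, and is linear in between.
This is an $O(q/\eta)$-weight. By \eqref{eq:two-flags}, the values of $\Psi$ on the
two flags at $e$ add up to a number in $[-\pi/4,\pi/4]$ that is congruent to
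$q\theta_e$ modulo $\pi$. This number is $\sigma(q\theta_e)$.
\end{proof}

The expression for $H_\Psi(S)$ involves only lengths and dihedral angles. Thus
$H_\Psi$ takes equal values on congruent tetrahedra \emph{from the given list}.

\subsection{Lower bound using linear forms in logarithms}

\begin{theorem}[{Baker \cite[Theorems 2.1 and 3.1]{Baker}}]\label{thm:baker}
Let $\ell_0,\dots,\ell_r$ be logarithms of algebraic numbers that are linearly
independent over $\Q$, and let $d\ge1$. There is a constant $C$ such that
$|\beta_0\ell_0+\dots+\beta_r\ell_r|>B^{-C}$ for all algebraic numbers
$\beta_0,\dots,\beta_r$, not all zero, of degree at most $d$ and height at most
$B$, where $B\ge2$.
\end{theorem}

\begin{theorem}[Exponential lower bound]\label{thm:lower}
Let $P$ and $Q$ be algebraic polyhedra of equal volume with $D(P)\ne D(Q)$. Then
$\delta(n)\ge2^{-O(n)}$.
\end{theorem}

\begin{proof}
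Fix dissections of $P$ and $Q$ into algebraic tetrahedra. Let $e$ run through their
edges, and put $\lambda_e:=|e|$ for $P$ and $\lambda_e:=-|e|$ for $Q$.

Consider a common packing with $n$ pieces and waste $\eps$. Apply
Lemma~\ref{lem:imitate} to the list consisting of all $S_i$, all $S_i'$ and the
fixed tetrahedra. We get $q\le2^{O(n)}$ and an $O(qn)$-weight $\Psi$ with
$H_\Psi(S_i)=H_\Psi(S_i')$ for all $i$. Proposition~\ref{prop:robust}, applied to $P$
and to $Q$, gives
\begin{equation}\label{eq:small}
 |\Lambda|=O\bigl(qn^5\eps^{1/6}\bigr)\qquad\text{for}\qquad
 \Lambda:=H_\Psi(P)-H_\Psi(Q)=\sum_e\lambda_e(q\theta_e-p_e\pi),
\end{equation}
where the $p_e$ are integers with $0\le p_e\le q$.

Choose $\alpha_1,\dots,\alpha_r$ among the $\theta_e$ such that
$\pi,\alpha_1,\dots,\alpha_r$ is a basis of the $\Q$-span of $\pi$ and all
$\theta_e$. Expanding in this basis gives
\[
 \sum_e\lambda_e\theta_e=\mu_0\pi+\sum_{k=1}^r\mu_k\alpha_k,\qquad
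 D(P)-D(Q)=\sum_{k=1}^r\mu_k\otimes\alpha_k,
\]
with fixed algebraic numbers $\mu_k$. By assumption, $\mu_k\ne0$ for some $k\ge1$.
Now
\[
 \Lambda=\Bigl(q\mu_0-\sum_ep_e\lambda_e\Bigr)\pi+\sum_{k=1}^rq\mu_k\alpha_k .
\]
The coefficients lie in a fixed number field and have height at most $(2q)^{O(1)}$.
The numbers $i\pi,i\alpha_1,\dots,i\alpha_r$ are logarithms of algebraic numbers.
So Theorem~\ref{thm:baker} gives $|\Lambda|\ge(2q)^{-O(1)}$. Together with
\eqref{eq:small} and $q\le2^{O(n)}$, this yields $\eps\ge2^{-O(n)}$.
\end{proof}

\section{Upper bound for the waste}\label{sec:upper}

We first show that every polyhedron is a short signed combination of prisms and
tiny tetrahedra. In Section~\ref{ssec:packing} we turn such combinations into
packings. Throughout, $K$ is a positive integer, the number of binary digits of
accuracy. No implied constant depends on $K$.

\subsection{Formal sums and their cost}

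Let $\mathcal Y$ be the real vector space whose basis is the set of similarity classes of
tetrahedra. For a tetrahedron $S$, let $[S]\in\mathcal Y$ be its class multiplied by its
diameter, so that $[\lambda S]=\lambda[S]$ for $\lambda>0$. For a flat tetrahedron we set
$[S]:=0$. For a polyhedron, $[P]$ is the sum over a fixed dissection into
tetrahedra.

\begin{definition}[Basic elements, cost]
The \emph{basic elements} of $\mathcal Y$ are
\begin{enumerate}
\item[(a)] the sums $\sum\pm[S_i]$ of at most $30$ tetrahedra, all lying in a set of
diameter $1$, such that $\sum\pm\mathbf 1_{S_i}$ is almost everywhere equal to
zero or to the indicator function of a prism;
\item[(b)] the elements $[S]$, where $S$ has diameter at most $2^{-K}$.
\end{enumerate}
We write $X\equiv_NY$ if $X-Y=\sum_jc_jR_j$ with $O(N)$ basic elements $R_j$ and
$\sum_j\sqrt{|c_j|}=O(1)$. If $X$ and $Y$ depend on parameters, both estimates must
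be uniform in the stated range. We abbreviate $\equiv_1$ to $\equiv$.
\end{definition}

A bounded number of such congruences can be added, with bounded coefficients.
Moreover, if $X_j\equiv_N0$ uniformly in $j$, then
$\sum_{j<K}\pm2^{-j}X_j\equiv_{KN}0$. Call $X$ \emph{moderate} if
$X=\sum_jc_j[S_j]$ with $O(K)$ tetrahedra of diameter at most $1$ and
$\sum_j\sqrt{|c_j|}=O(1)$.

\begin{lemma}[Doubling]\label{lem:doubling}
Let $f\colon I\to\mathcal Y$ be uniformly moderate. Suppose that for each $x\in I$ there is an
$x'\in I$ with $f(x)\equiv_N\pm\frac12f(x')$. Then $f(x)\equiv_{KN}0$ on $I$.
\end{lemma}

\begin{proof}
After $K$ steps we have $f(x)\equiv_{KN}\pm2^{-K}f(x'')$ for some $x''\in I$. The
right-hand side is a combination of $O(K)$ basic elements of type (b), with
coefficients as required.
\end{proof}

\subsection{Three identities for orthoschemes}

The identities of this subsection are due to Sydler and Jessen
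\cite[Lemmas 1--3]{Jessen}. We include proofs, because we need to know that their
cost is bounded uniformly.

For $p,q,r\ge0$, let $T(p,q,r)\in\mathcal Y$ be the class of the \emph{orthoscheme} with
vertices $0$, $(p,0,0)$, $(p,q,0)$, $(p,q,r)$. Extend $T$ to be odd in each variable.
It is positively homogeneous of degree $1$, and $T(p,q,r)=T(r,q,p)$. Half of a
$p\times q\times r$ box is a prism consisting of three orthoschemes. Hence, for
bounded $p,q,r$,
\begin{equation}\label{eq:box}
 T(p,q,r)+T(q,r,p)+T(r,p,q)\equiv0 .
\end{equation}

Given any point $z$, a tetrahedron is the signed sum of the cones from $z$ over its
facets. Projecting $z$ to each facet plane and then to each edge line splits each
cone into six signed orthoschemes. If $z$ is the circumcenter, these come in
congruent pairs, and the cone over a facet $F$ becomes
\begin{equation}\label{eq:cone}
 \sum_{e\subset F}T\bigl(2d_F,\ |e|\cot\omega_e,\ |e|\bigr).
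\end{equation}
Here $d_F$ is the distance of $z$ from the plane of $F$, positive on the inner side,
and $\omega_e$ is the angle of $F$ opposite to $e$.

\begin{lemma}\label{lem:perp}
Let $wv_1v_2v_3$ be a tetrahedron of bounded circumradius whose edge $wv_2$ is
perpendicular to the facet $wv_1v_3$. Let $C$ be the class of the cone from the
circumcenter over $v_1v_2v_3$, with a minus sign if the plane $v_1v_2v_3$ separates
the circumcenter from $w$. Then
\[
 [wv_1v_2v_3]\equiv C+T\bigl(|wv_2|,\ |v_1v_3|\cot\angle v_1wv_3,\ |v_1v_3|\bigr).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:cone} to the three facets at $w$. Put $y:=|wv_2|$, $k:=|wv_1|$ and
$h:=k\cot\angle wv_3v_1$. The facet $F=wv_1v_3$ has $2d_F=y$, and its edge $wv_1$
contributes $T(y,h,k)$. The facet $F'=wv_1v_2$ has $2d_{F'}=h$ and a right angle at
$w$, so it contributes $T(h,y,k)+T(h,k,y)$. These three terms cancel by
\eqref{eq:box}. In the same way, the edge $wv_3$ of $F$ cancels the facet $wv_2v_3$.
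Only the contribution of the edge $v_1v_3$ of $F$ remains.
\end{proof}

For $x,y\ge0$, let $t(x,y):=T(x,xy,y)$, and define $x*y\ge0$ by
$1+(x*y)^2=(1+x^2)(1+y^2)$. For $a=1/(1+x^2)$ and $b=1/(1+y^2)$, put
\[
 M(a,b):=ab\,t(x,y)=
 T\Bigl(b\sqrt{a(1-a)},\ \sqrt{a(1-a)b(1-b)},\ a\sqrt{b(1-b)}\Bigr).
\]
The last expression makes sense on all of $[0,1]^2$. It is symmetric, and it
vanishes on the boundary of the square.

\begin{lemma}[Sydler]\label{lem:sydler}
For $a,b,c\in[0,1]$,
\begin{equation}\label{eq:sydler}
 cM(a,b)+M(ab,c)\equiv bM(a,c)+M(ac,b).
\end{equation}
\end{lemma}

\begin{proof}
The cases where $a$, $b$ or $c$ is $0$ or $1$ are trivial. Otherwise let $x,y,z>0$
correspond to $a,b,c$. Take a tetrahedron $v_0v_1v_2v_3$ whose edge $v_0v_1$ is
perpendicular to the facet $v_0v_2v_3$, with
\[
 |v_0v_1|=x,\quad |v_0v_2|=y\sqrt{1+x^2},\quad |v_0v_3|=z\sqrt{1+x^2},\quad
 \cot\angle v_2v_0v_3=x .
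\]
Let $w_2$ be the foot of $v_2$ on the line $v_0v_3$, and $w_3$ the foot of $v_3$ on
the line $v_0v_2$. Both lie on the circle with diameter $v_2v_3$ in the plane
$v_0v_2v_3$. Let $C$ be the class of the cone over $v_1v_2v_3$ from the center of
the sphere through this circle and $v_1$. We give it a minus sign if the plane
$v_1v_2v_3$ separates the center from $v_0$.

We have $|w_2v_2|=y$, $|v_0w_2|=xy$, $\cot\angle v_1w_2v_0=y$ and $|v_1v_3|=x*z$. It
follows that the sphere has diameter $x*y*z$. Since
$abc\,(x*y*z)=\sqrt{abc(1-abc)}$, the whole figure has bounded size after scaling by
$abc$. The congruences below are understood after this scaling.

Assume first that $w_2\ne v_3$ and $w_3\ne v_2$. The tetrahedron $v_0v_1w_2v_2$ is
the orthoscheme $t(x,y)$, and
\[
 [v_0v_1v_2v_3]\equiv t(x,y)\pm[w_2v_1v_2v_3],
\]
with the plus sign if $w_2$ lies between $v_0$ and $v_3$. Lemma~\ref{lem:perp}
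applies to the last tetrahedron and gives
$[w_2v_1v_2v_3]\equiv\pm\bigl(C-t(y,x*z)\bigr)$, with the same sign. Hence
\[
 [v_0v_1v_2v_3]-C\equiv t(x,y)-t(x*z,y).
\]
Using $w_3$ instead of $w_2$, the same left-hand side is congruent to
$t(x,z)-t(x*y,z)$. After the scaling by $abc$, this is \eqref{eq:sydler}.

The excluded cases follow by passing to the limit. This preserves the boundedly
many identities of indicator functions and the similarities that we have used.
\end{proof}

For $a,b\ge0$ with $c:=1-a-b\ge0$, let $A(a,b)$ be the class of the tetrahedron with
three mutually perpendicular edges of lengths $\sqrt{ab},\sqrt{bc},\sqrt{ca}$ at one
vertex. It is symmetric in $a,b,c$, and it vanishes if $abc=0$. Cut this tetrahedron
by the plane that contains the edge of length $\sqrt{ab}$ and is perpendicular to the
opposite edge. For $s:=a+b>0$, we obtain two orthoschemes with legs
$\bigl(a\sqrt{c/s},\sqrt{abc/s},\sqrt{ab}\bigr)$ and
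$\bigl(b\sqrt{c/s},\sqrt{abc/s},\sqrt{ab}\bigr)$. That is,
\begin{equation}\label{eq:corner}
 A(a,b)\equiv M(s,a/s)+M(s,b/s).
\end{equation}

\begin{lemma}\label{lem:cocycle}
For $a,b,c\in[0,1]$ we have
\begin{align}
 A(ac,bc)&\equiv cA(a,b)+M(a,c)+M(b,c)-M(a+b,c)&&\text{if }a+b\le1,\label{eq:distr}\\
 A(a,b)+A(a+b,c)&\equiv A(b,c)+A(a,b+c)&&\text{if }a+b+c\le1.\label{eq:assoc}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $s=a+b>0$. Add the instances of \eqref{eq:sydler} for the triples
$(s,a/s,c)$ and $(s,b/s,c)$, and use \eqref{eq:corner} on both sides. This gives
\eqref{eq:distr}.

For \eqref{eq:assoc}, write $(a,b,c)=\tau(a',b',c')$ with $a'+b'+c'=1$. By
\eqref{eq:distr}, the left-hand side is congruent to
$\tau A(a',b')+M(a',\tau)+M(b',\tau)+M(c',\tau)$. This is symmetric in $a',b',c'$.
\end{proof}

We shall use \eqref{eq:assoc} in the following form. Add up a bounded list of
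nonnegative numbers with total at most $1$, two at a time, and record $A(x,y)$ for
each addition $x+y$. Up to $\equiv$, the sum of the records does not depend on the
order or the grouping.

\subsection{Solving the identities by doubling}

We apply the doubling argument three times: to sums, to products and to angles.
Each time the cost is multiplied by $K$.

Define $g_k\colon[0,1]\to\mathcal Y$ recursively by $g_0:=0$ and
\[
 g_{k+1}(a):=\tfrac12\bigl(g_k(2a)-A(a,a)\bigr)\quad(a\le\tfrac12),\qquad
 g_{k+1}(a):=-g_{k+1}(1-a)\quad(a>\tfrac12).
\]
By induction, $g_k$ vanishes at $0,\frac12,1$, and $g_k(1-a)=-g_k(a)$ for all $a$.
We put $g:=g_K$. This function is uniformly moderate.

\begin{lemma}[Sums]\label{lem:sums}
For $a,b\ge0$ with $a+b\le1$, we have $g(a+b)-g(a)-g(b)\equiv_KA(a,b)$.
\end{lemma}

\begin{proof}
For nonnegative $a,b,c$ with sum $1$, let
\[
 f_k(a,b,c):=g_k(a)+g_k(b)+g_k(c)+A(a,b).
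\]
This is symmetric in $a,b,c$, and we must show that $f_K\equiv_K0$. Since
$2^{-K}f_0\equiv0$, it suffices to find a triple $(a',b',c')$, again nonnegative with
sum $1$, such that $2f_{k+1}(a,b,c)\equiv\pm f_k(a',b',c')$.

Suppose that one entry, say $c$, is at least $\frac12$. Put $s:=a+b$ and
$(a',b',c'):=(2a,2b,1-2s)$. Adding up the list $a,a,b,b$ in two ways gives
\[
 2A(a,b)+A(s,s)\equiv A(a,a)+A(b,b)+A(2a,2b).
\]
By the recursion for $g_{k+1}$, this says that
$2f_{k+1}(a,b,c)\equiv f_k(a',b',c')$.

Otherwise put $(a',b',c'):=(1-2a,1-2b,1-2c)=:(2u,2v,2w)$. Then $a=v+w$, $b=w+u$ and
$c=u+v$. Let
\begin{gather*}
 \Sigma_1:=A(u,v)+A(v,w)+A(w,u),\qquad \Sigma_2:=A(u,u)+A(v,v)+A(w,w),\\
 \Sigma_3:=A(a,a)+A(b,b)+A(c,c).
\end{gather*}
Let $X$ be the sum of the records for the list $u,u,v,v,w,w$. Three ways of pairing
its entries give
\[
 X\equiv\Sigma_1+A(a,b),\qquad X\equiv\Sigma_2+A(a',b'),\qquad
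 X\equiv2A(v,w)+A(u,u)+A(a,a).
\]
The last congruence and its two cyclic shifts add up to
$3X\equiv2\Sigma_1+\Sigma_2+\Sigma_3$. Comparing with the first two, we obtain
$2A(a,b)-\Sigma_3\equiv-A(a',b')$. As $2g_{k+1}(a)=-g_k(a')-A(a,a)$, and likewise for
$b$ and $c$, this says that $2f_{k+1}(a,b,c)\equiv-f_k(a',b',c')$.
\end{proof}

\begin{lemma}[Products]\label{lem:products}
For $a,c\in[0,1]$, we have $M(a,c)\equiv_{K^2}c\,g(a)+a\,g(c)-g(ac)$.
\end{lemma}

\begin{proof}
Fix $c$, and let $f(a):=M(a,c)-c\,g(a)-a\,g(c)+g(ac)$. Then $f$ is moderate and
$f(1)=0$. By \eqref{eq:distr} and Lemma~\ref{lem:sums}, we have
$f(a+b)\equiv_Kf(a)+f(b)$ whenever $a+b\le1$. So $f(a)\equiv_K\frac12f(2a)$ for
$a\le\frac12$, and $f(a)\equiv_K-f(1-a)\equiv_K-\frac12f(2-2a)$ for $a>\frac12$. All
constants are independent of $c$. Apply Lemma~\ref{lem:doubling}.
\end{proof}

For $0<\alpha<\pi/2$, define
\[
 \psi(\alpha):=\frac{g(\sin^2\alpha)}{\sin\alpha\cos\alpha}.
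\]
Then $\psi(\pi/2-\alpha)=-\psi(\alpha)$, and in particular $\psi(\pi/4)=0$. We have
$T(p,q,r)=\frac{pr}q\,t(q/r,q/p)$, and $g(a)/a=x\,\psi(\operatorname{arccot}x)$ for
$a=1/(1+x^2)$. With $d:=\sqrt{p^2+q^2+r^2}$, Lemma~\ref{lem:products} therefore
becomes
\begin{equation}\label{eq:dehnlike}
 T(p,q,r)\equiv_{K^2}p\,\psi\Bigl(\arctan\frac rq\Bigr)
 +r\,\psi\Bigl(\arctan\frac pq\Bigr)-d\,\psi\Bigl(\arctan\frac{pr}{qd}\Bigr).
\end{equation}
This holds uniformly on compact subsets of $(0,\infty)^3$. It has the same form as
the Dehn invariant of the orthoscheme, with $\psi(\alpha)$ in place of
$1\otimes\alpha$. The difference is that $\psi$ is bounded on compact intervals,
and this forces it to be negligible.

\begin{lemma}[Angles]\label{lem:angles}
For every fixed $\alpha\in(0,\pi/2)$, we have $\psi(\alpha)\equiv_{K^3}0$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta,\gamma>0$ with $\alpha+\beta+\gamma=\pi/2$. Choose $p,q,r>0$ with
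\[
 p^2=\tan\beta\tan\gamma,\qquad q^2=\tan\gamma\tan\alpha,\qquad
 r^2=\tan\alpha\tan\beta .
\]
Then $d=1$, and $qr/p$, $pr/q$, $pq/r$ are the tangents of $\alpha,\beta,\gamma$.
Substitute \eqref{eq:dehnlike} into \eqref{eq:box}. The terms with coefficients
$p,q,r$ cancel in pairs, since they involve complementary angles. What remains is
$\psi(\alpha)+\psi(\beta)+\psi(\gamma)\equiv_{K^2}0$, that is,
\begin{equation}\label{eq:additive}
 \psi(\alpha+\beta)\equiv_{K^2}\psi(\alpha)+\psi(\beta).
\end{equation}
This is uniform on compact subsets of $\{\alpha,\beta>0,\ \alpha+\beta<\pi/2\}$.

Let $I:=[\pi/16,\pi/8]$. By \eqref{eq:additive} and $\psi(\pi/4)=0$, we have
$\psi(\beta)\equiv_{K^2}0$ at both endpoints $\beta$ of $I$. For every $\alpha\in I$
there is an endpoint $\beta$ such that $\alpha':=2\alpha-\beta$ lies in $I$. Then
\[
 2\psi(\alpha)\equiv_{K^2}\psi(2\alpha)\equiv_{K^2}\psi(\alpha')+\psi(\beta)
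 \equiv_{K^2}\psi(\alpha').
\]
Lemma~\ref{lem:doubling} gives $\psi\equiv_{K^3}0$ on $I$. Any other fixed angle is
moved into $I$ by a fixed number of doublings or halvings, and
\eqref{eq:additive} applies at each step.
\end{proof}

Every polyhedron is a signed sum of orthoschemes. Thus \eqref{eq:dehnlike} and
Lemma~\ref{lem:angles} prove the following.

\begin{proposition}\label{prop:formal}
Every polyhedron $P$ satisfies $[P]\equiv_{K^3}0$.\qed
\end{proposition}

\subsection{From formal sums to packings}\label{ssec:packing}

It remains to get rid of the real coefficients, the prisms and the negative signs
without increasing the order of the number of terms. For the signs we borrow
material from an auxiliary cube and return it afterwards, as in Zylev's cancellation
theorem \cite{Zylev}.

A \emph{cell} is a convex polytope with at most six facets. Let $\mathcal Z$ be the free
abelian group on the congruence classes of cells. A \emph{cut} is a signed sum of a
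bounded number of cells that can be placed so that the signed sum of their indicator
functions vanishes almost everywhere. The positive and the negative part of a cut
are scissors congruent with $O(1)$ pieces. To see this, slice both parts by all
facet planes that occur.

Fix a large constant $\Gamma$. A \emph{plate} is a box $[0,\Gamma]^2\times[0,h]$. A cell has
\emph{thickness} at most $h$ if a congruent copy of it fits into this plate.

\begin{lemma}\label{lem:plate}
A prism of diameter $\rho\le\Gamma/2$ differs in $\mathcal Z$ from the plate of the same volume
by $O(1)$ cuts, all of whose cells have thickness at most $2\rho$.
\end{lemma}

\begin{proof}
Let the prism be $F+[0,w]$. Let $F'$ be the cross-section of the tube $F+\R w$ that
is perpendicular to $w$ and touches $F$ from behind. Let $W$ be the part of the tube
between $F'$ and $F$. The union of $W$ and the prism is also the union of the right
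prism $F'+[0,w]$ and $W+w$. So we may pass to the right prism. Cutting $F'$ into three
pieces that form a rectangle, we pass on to an $a\times b\times h$ box with
$a,b,h\le\rho$.

Now put $b':=ab/\Gamma$. The point $(a,b')$ lies on the diagonal of the rectangle
$[0,\Gamma]\times[0,b]$. Each half of this rectangle consists of two triangles and
one of the rectangles $[0,a]\times[b',b]$ and $[a,\Gamma]\times[0,b']$. The two halves are
congruent, and so are the corresponding triangles. Hence the rectangles
$a\times b$ and $\Gamma\times b'$ differ by boundedly many planar cuts inside
$[0,\Gamma]\times[0,b]$. Multiplying by $[0,h]$ takes us to the box
$\Gamma\times b'\times h$. The same step, applied to the sides $b'$ and $h$, takes us to
the plate.
\end{proof}

\begin{proposition}\label{prop:cube}
Let $\vol P=\vol Q$. There is a cube $B$ such that, for every $K$, the polyhedra
$P\sqcup B$ and $Q\sqcup B$ have a common packing with $O(K^3)$ pieces and waste
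$O(8^{-K})$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:formal}, $[P]-[Q]=\sum_jc_jR_j$ in $\mathcal Y$, with $O(K^3)$ basic
elements and $\sum_j\sqrt{|c_j|}=O(1)$. Dilate the tetrahedra of $R_j$ by $|c_j|$,
and regard the result, with the sign of $c_j$, as an element $\widetilde R_j$ of
$\mathcal Z$. For type (a), it is a cut, or a cut plus or minus a prism. For type (b), it is
a \emph{tiny} tetrahedron. The tiny tetrahedra have total volume at most
$8^{-K}\sum_j|c_j|^3=O(8^{-K})$.

\emph{Removing the coefficients.} Consider $P-Q-\sum_j\widetilde R_j\in\mathcal Z$, where $P$
and $Q$ stand for their fixed dissections. This is a signed sum of $O(K^3)$
tetrahedra, and the square roots of their diameters have bounded sum. Within each
similarity class, the signed diameters $\lambda_1,\dots,\lambda_r$ add up to zero.
Order them so that $|\lambda_1|\ge\dots\ge|\lambda_r|$, and merge them one at a time,
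starting with the smallest. By Lemma~\ref{lem:dilate}, the step that involves
$\lambda_i$ uses one cut and two prisms, of diameter at most
$\sum_{l\ge i}|\lambda_l|$. These bounds add up to
\[
 \sum_ii\,|\lambda_i|\le\Bigl(\sum_i\sqrt{|\lambda_i|}\Bigr)^2,
\]
because $i\sqrt{|\lambda_i|}\le\sum_l\sqrt{|\lambda_l|}$. Summing over the classes,
we see that $P-Q$ is a signed sum of $O(K^3)$ cuts, prisms and tiny tetrahedra, in
which the diameters of all cells have bounded sum.

\emph{Removing the prisms.} Choose $\Gamma$ larger than twice this bound, and apply
Lemma~\ref{lem:plate} to every prism. We obtain an identity
\begin{equation}\label{eq:identity}
 P-Q=(U-U')+(\Pi-\Pi')+(Z-Z')\qquad\text{in }\mathcal Z
\end{equation}
between collections of $O(K^3)$ cells. Here $U$ and $U'$ are the positive and
negative parts of the cuts, $\Pi$ and $\Pi'$ consist of plates, and $Z$ and $Z'$
consist of tiny tetrahedra. The total thickness of all cells is $O(1)$. Comparing
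volumes gives $|\vol\Pi-\vol\Pi'|=O(8^{-K})$.

\emph{Removing the signs.} Since $\mathcal Z$ is free, \eqref{eq:identity} says that
$P\sqcup U'\sqcup\Pi'\sqcup Z'$ and $Q\sqcup U\sqcup\Pi\sqcup Z$ consist of the same
cells. As $U$ is scissors congruent to $U'$ with $O(K^3)$ pieces, the polyhedra
\[
 P\sqcup U\sqcup\Pi'\sqcup Z'\qquad\text{and}\qquad Q\sqcup U\sqcup\Pi\sqcup Z
\]
are scissors congruent with $O(K^3)$ pieces, each lying in a single cell on either
side. Discard the pieces that lie in $Z$ or in $Z'$.

Take a cube $B$ whose side exceeds both $\Gamma$ and the bound on the total thickness.
Place each cell of $U$ in a horizontal layer of $B$ of its own, in the same way on
both sides. On top of these layers, stack the plates of $\Pi'$ on the side of $P$
and those of $\Pi$ on the side of $Q$. The part of $B$ outside $U$ and outside the
taller stack can be cut into $O(K^3)$ tetrahedra, and we match it with itself. The
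waste consists only of the discarded pieces and the difference between the two
stacks.
\end{proof}

\begin{theorem}[Stretched exponential upper bound]\label{thm:upper}
Any two polyhedra $P$ and $Q$ of equal volume satisfy
$\delta(n)\le2^{-\Omega(n^{1/3})}$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Let $V$ be the common volume and $B$ the cube from Proposition~\ref{prop:cube}. Fix
an integer $m$ with $\vol B<(m^2-1)V$. By repeated use of Lemma~\ref{lem:dilate}, $P$
can be dissected into the parts of $m$ copies of $\frac1mP$, together with prisms of
total volume $(1-m^{-2})V$. These prisms are scissors congruent to $m$ copies of
$\frac1mB$ and one further cube $B'$. Hence $P$ is scissors congruent to the disjoint
union of $B'$ and $m$ copies of $\frac1m(P\sqcup B)$. The same holds for $Q$, with
the same $B'$. Neither of these two dissections depends on $K$.

Apply Proposition~\ref{prop:cube} to each of the $m$ copies, and match $B'$ with
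itself. Overlaying this packing with the two fixed dissections splits every piece
into a bounded number of tetrahedra. We get a common packing of $P$ and $Q$ with
$O(K^3)$ pieces and waste $O(8^{-K})$. Now choose $K$ of order $n^{1/3}$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together establish~\eqref{eq:main}.

\section{Dissections by translations}\label{sec:translations}

The fast decay in Theorem~\ref{thm:upper} depends on the freedom to rotate the
pieces. Without it, the polynomial decay given by a grid of cubes can be improved
only in the exponent.

\begin{proposition}
Let $P$ be a tetrahedron and $Q$ a cube of the same volume. Every common packing
with $n$ pieces in which each $S_i'$ is a translate of $S_i$ has waste
$\Omega(n^{-24})$.
\end{proposition}

\begin{proof}
No two of the twelve flags of $P$ agree up to signs. So there is a fixed weight
$\Psi$ that is nonzero on exactly one of them, and then $H_\Psi(P)\ne0$. On the other
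hand $H_\Psi(Q)=0$, since the facets of $Q$ are centrally symmetric. As $H_\Psi$ is
invariant under translations, Proposition~\ref{prop:robust} gives
$|H_\Psi(P)|=O(n^4\eps^{1/6})$ for the waste $\eps$.
\end{proof}

Two questions remain open. The first is the true exponent in~\eqref{eq:main},
between $1/3$ and $1$. Each of our three doublings costs a factor $K$, and we do not
see how to share the work between them. The second concerns higher dimensions. From
dimension five on, it is not known whether Dehn's invariants are complete.
Theorem~\ref{thm:upper} makes no assumption on invariants, so its analogue in those
dimensions may be more accessible.

\end{document}
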